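# Online Advertisement with Random Clicks: The Optimal Revenue–Overdraft Tradeoff for Every Query Sequence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study pay-per-click advertising in which budgets are replenished over time and may be temporarily overdrawn. Tan and Srikant proposed a max-weight algorithm for this problem and showed that, under stationary arrivals, it loses $O(\epsilon)$ revenue per cycle with overdraft $O(1/\epsilon)$. We determine the optimal tradeoff between revenue and worst-case overdraft for every query sequence, up to a constant factor in the overdraft and a small additive error. The optimal revenue with overdraft $H$ is described by a convex program over random dual prices, in which changes of price have weight $H$ and the entropy of the price has weight $1/H$.

The original algorithm attains this tradeoff. Over $T$ cycles it earns, up to $O(1/\epsilon+Te^{-\eta/\epsilon})$, as much as any policy that knows all future queries and keeps its overdraft below $\eta/\epsilon$. Here $\eta>0$ does not depend on the queries or on $T$, and no non-degeneracy condition is imposed. The guarantee is unaffected by errors in the click-through rates below a fixed threshold, and it persists when these rates have to be learned. We prove the results for general finite-action stochastic networks with random outcomes.

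## I. Introduction

A search provider must decide which advertisements to display before it knows which will be clicked, and without knowing what queries will come next. It therefore cannot match each client's spending to its budget exactly. Tan and Srikant [1] measured the mismatch by an *overdraft queue* and asked how much overdraft is needed to approach the best revenue.

We use their model, with no statistical assumption on the queries.

---

**Online Advertising Model:**

There are $n$ clients and finitely many keywords. Time consists of budgeting cycles of $N$ slots, and each slot brings at most one query. For keyword $q$, the provider chooses an assignment of clients to webpage slots from a finite set that is closed under removing ads. Each client appears at most once in an assignment.

The ad of client $i$ in webpage slot $s$ is clicked with probability $c_{qis}\in(0,1)$, independently of everything else. A click is charged $r_{qi}>0$. In cycle $t$, client $i$ receives a budget $b_i(t)$ from a fixed compact subset of $(0,\infty)$. If $A_i(t)$ is its total charge in that cycle, its overdraft evolves as
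$$Q_i(t+1)=[Q_i(t)+A_i(t)-b_i(t)]^+ .$$
The queries and budgets form an arbitrary sequence, fixed in advance.

---

Random sequences independent of the clicks are covered by conditioning. The algorithm of [1] answers each query with an assignment matrix $M$ that maximizes
$$\sum_{i,s}M_{is}\,c_{qis}r_{qi}\,\big(1/\epsilon-Q_i(t)\big). \tag{1}$$
Its overdraft never exceeds $1/\epsilon+Nr_{\max}$, where $r_{\max}=\max r_{qi}$.

For stationary queries, [1] shows that a revenue loss $\epsilon$ is achievable with overdraft $O(1/\epsilon)$, and gives a lower bound of order $\log(1/\epsilon)$. It also argues that the algorithm adapts to non-stationary traffic. We show that on every query sequence, this algorithm is essentially as good as any policy whose overdraft is a constant factor smaller.

### A. Related Work

The allocation literature on online advertising mostly concerns a single fixed budget, with adversarial [2] or randomly ordered [3] queries. Dual descent methods handle several such input models at once [4]. Rule (1) is also an instance of the drift-plus-penalty method [5], whose standard guarantee is loss $O(\epsilon)$ with backlog $O(1/\epsilon)$.

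Better tradeoffs are known for stationary inputs. Neely [6] and Huang and Neely [7] obtain logarithmic and squared-logarithmic backlog with modified algorithms, under slackness or sharpness conditions. Finite buffers are treated in [8]. Recent sharp results for storage and single-queue models appear in [9], [10].

For arbitrary inputs, Neely [11] bounds the loss of drift-plus-penalty by $O(\epsilon\tau)$ per slot, relative to schedules that meet the constraints in every window of length $\tau$. Tracking algorithms [12], [13] instead imitate an offline schedule for the preceding window. In these works the state and the action determine the outcome. Braverman et al. [14] compete with a finite class of experts whose spending stays close to a plan. Their regret is independent of $T$ when costs are seen before a fractional decision, and has a $\sqrt T$ term otherwise.

When outcome distributions are unknown, logarithmic regret has been proved for stationary bandit problems with budgets, under non-degeneracy conditions [15]–[17].

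### B. Our Contributions and Comparison to Prior Work

Our benchmark is the optimal dynamic policy. It knows the click-through rates and all future queries, and it reacts to its own clicks. This creates a difficulty that is absent when outcomes are deterministic. Once two policies display different ads, they experience different noise, and the algorithm's noise may have the larger variance. Noise alone can cost the algorithm $\Theta(\epsilon)$ per cycle. We must show that whenever it does, it costs the benchmark at least as much.

We do this through one deterministic quantity $\Phi(H)$, defined in (4), which depends on the clicks only through their means.

1. The algorithm earns at least $\Phi(\eta/\epsilon)-O(1/\epsilon)$ (Theorem 1).
2. Every policy with overdraft at most $H$ earns at most $\Phi(CH)+O(H+Te^{-\eta H})$ (Theorem 2).
3. Hence the algorithm is optimal up to a constant factor in overdraft and these additive terms (Theorem 3). The exponential term cannot be removed for this algorithm.
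4. A sufficiently small relative error $\Delta$ in the click-through rates leaves this guarantee intact, whereas the bound in [1] loses a fraction $2\Delta/(1+\Delta)$. With unknown rates, regret $O(H+\log T)$ is achievable with overdraft $O(H+\log T)$ (Corollary 1).

To our knowledge, no earlier result characterizes the optimal tradeoff with random outcomes and arbitrary inputs. Our results have two limitations. They concern a cap on the overdraft, whereas the lower bound in [1] concerns its mean. The constants also depend on the bids and click-through rates, and our bounds on them are at least exponential in $n$.

Several ideas have precedents. The geometric step in Lemma 1 is related to the perceptron cycling theorem [18], [19] and to sensitivity bounds for Max-Weight [20]. Its backward, lazy choice of prices resembles the offline solution in [21]. Lemma 3 is a change-of-measure argument in the tradition of [22], and it shares with [1] the idea that a long unlucky run must cause a loss.

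### C. Organization of the Paper

Section II gives the network model and the optimization problem. Section III analyzes the algorithm. Section IV proves the universal bound and discusses its tightness. Section V returns to advertising, and Section VI concludes. Two lemmas are proved in the Appendix.

## II. An Optimization Problem Involving Random Prices

### A. Stochastic Network Model

There are $n$ queues and periods $t=0,\dots,T-1$. Period $t$ has a state $q(t)$ from a finite set and a drain vector $b(t)\in[-D,D]^n$. Both sequences are deterministic and arbitrary.

The controller picks an action $M(t)$ from a finite set $\mathcal M_{q(t)}$ and earns an expected reward $R(M(t))$. It then observes an outcome $A(t)\in[-D,D]^n$, whose conditional law given the past depends only on $M(t)$. Write $a(M)$ for the mean outcome and $\zeta(t)=A(t)-a(M(t))$ for the noise.

The queues evolve as
$$\Delta Q(t):=Q(t+1)-Q(t)=A(t)-b(t)+u(t)-o(t),\qquad u(t),o(t)\ge0. \tag{2}$$
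Here $u$ is unused drain and $o$ is overflow. Overflow at queue $i$ costs $\kappa_i>0$ per unit, so the payoff is
$$U=E\sum_t\big[R(M(t))-\kappa\cdot o(t)\big].$$
Put $\kappa_0=\sum_i\kappa_i$.

**Definition 1.** An *$H$-policy* knows the outcome laws and the entire sequence $(q(t),b(t))$. It chooses $M(t)$ from its past outcomes, possibly at random, and chooses $u(t),o(t)$ after seeing $A(t)$. It keeps $Q(t)\in[0,H]^n$ at all times, starting anywhere in this box. $\mathrm{OPT}(H)$ is the supremum of $U$ over $H$-policies. ◇

We may assume $\min(u_i,o_i)=0$, so all variables are bounded. The universal bound needs two assumptions.

- **(A1)** For each $i$, the numbers $b_i(t)$ have one sign and satisfy $|b_i(t)|\ge\underline b>0$.
- **(A2)** For each action, the covariance matrix of the outcome is nonsingular on the coordinates that are not almost surely zero.

A *constant* may depend on the actions, their rewards and outcome laws, and on $\kappa$, $D$ and $\underline b$. It never depends on $T$, $H$, $\epsilon$, the input sequence or the initial queues. The letters $C$ and $\eta$ denote large and small positive constants, which may change between statements.

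*The advertising model is a special case.* A period is a cycle, and the state is its list of queries. An action is a rule that chooses each assignment from the earlier clicks of that cycle. The outcome is the vector of charges, $R(M)=\sum_i a_i(M)$, and $\kappa_i=1$. Overflow is a waived charge, so the benchmark is even allowed to waive charges to stay within its cap.

Assumption (A1) is immediate. For (A2), let $w$ be nonzero at some client that the rule can charge. Take the last slot in which, with positive probability, the rule displays a client with $w_i\ne0$, and condition on a history where it does so. Then $w\cdot A$ is a fixed number plus a nontrivial combination of independent non-degenerate Bernoulli variables. It therefore has positive variance.

The assumptions also cover networks of the form (2) in which every queue receives its own independent non-degenerate arrivals after the decision. There, (A1) is arranged by adding the same constant to $A_i$ and $b_i$.

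### B. The Dual Problem with Entropy

For a price vector $p\in\mathcal P=\prod_i[0,\kappa_i]$, the dual function of period $t$ is
$$g_t(p)=\max_{M\in\mathcal M_{q(t)}}\big[R(M)-p\cdot a(M)\big]+p\cdot b(t).$$
The *slack* of a policy at price $p$ is
$$s_t(p)=\max_{M\in\mathcal M_{q(t)}}\big[R(M)-p\cdot a(M)\big]-\big[R(M(t))-p\cdot a(M(t))\big]+p\cdot u(t)+(\kappa-p)\cdot o(t).$$
It is nonnegative. By (2), on every sample path and for every $p$,
$$R(M(t))-\kappa\cdot o(t)=g_t(p)-s_t(p)+p\cdot\big(\Delta Q(t)-\zeta(t)\big). \tag{3}$$

Let $\mathcal F$ be the following finite family of affine functions of $p$:

- $\pm p_i$ and $\pm(p_i-\kappa_i)$, for each $i$;
- $f_{M,M'}(p)=R(M)-R(M')-p\cdot(a(M)-a(M'))$, for actions $M,M'$ of the same state.

Let $\mathcal V$ be the set of points of $\mathcal P$ that are the only common zero of some subfamily of $\mathcal F$. This set is finite and contains the corners of $\mathcal P$. Put $m=|\mathcal V|$.

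For a sequence $\pi=(\pi_t)$ of probability distributions on $\mathcal V$, let $S(\pi)=\sum_{t\ge1}\|\pi_t-\pi_{t-1}\|_1$. With $\mathrm{Ent}$ denoting Shannon entropy, define
$$\boxed{\ \Phi(H)=\min_\pi\Big\{\sum_t\sum_{v\in\mathcal V}\pi_t(v)\,g_t(v)\;+\;H\,S(\pi)\;-\;\frac1H\sum_t\mathrm{Ent}(\pi_t)\Big\}\ } \tag{4}$$
This is a convex program, and $\Phi$ is nondecreasing in $H$. The second term is the gain from using a buffer to move resources between periods with different prices. The third is the cost of noise, which is large when several prices are nearly optimal.

We record an estimate for the entropy. Let $\psi(x)=x\log(e/x)$ and $\alpha_t=1-\max_v\pi_t(v)$. Then
$$\tfrac13\psi(\alpha_t)\le \mathrm{Ent}(\pi_t)\le(1+\log m)\,\psi(\alpha_t). \tag{5}$$
The left inequality holds because every point other than a chosen mode has mass at most $\min(\alpha_t,1/2)$. The right one follows by spreading the mass $\alpha_t$ evenly. Also, $\psi$ is increasing and concave on $[0,1]$ with $\psi(0)=0$. Hence $x\le2y$ implies $\psi(x)\le2\psi(y)$ for $x,y\in[0,1]$.

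## III. Online Algorithm and Performance Analysis

### A. Online Algorithm

We allow approximate decisions, with a tolerance $\gamma>0$.

---

**Online Algorithm:**

Fix buffer sizes $B_i$ with $|\epsilon B_i-\kappa_i|\le\gamma$, and any initial queues within the buffers. In period $t$, choose an action that maximizes
$$R(M)-\epsilon\,Q(t)\cdot a(M).$$
Then obtain $Q_i(t+1)$ by truncating $Q_i(t)+A_i(t)-b_i(t)$ to $[0,B_i]$.

---

Call a period *accurate* if the chosen action is within $\gamma$ of the maximum. Ties may be broken arbitrarily. We allow any non-anticipating choice in the other periods, and let $J$ count them.

Rule (1) is this algorithm with $B_i=1/\epsilon+Nr_{\max}$ and $J=0$, because the objective is an expected sum of the weights (1), multiplied by $\epsilon$. Overflow never occurs under that rule.

### B. Revenue of the Online Algorithm

The first lemma attaches to each run a price path that changes rarely. For a path $(p_t)$, let $K$ denote the number of $t$ with $p_t\ne p_{t-1}$.

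**Lemma 1.** There are constants $\gamma,\beta_0,\eta,C>0$ such that, for $\epsilon\le\eta$, each run of the algorithm determines prices $p_0,\dots,p_{T-1}\in\mathcal V$ with
$$\sum_t s_t(p_t)\le CJ,\qquad\quad \sum_tp_t\cdot\Delta Q(t)\ge\frac{\beta_0K-C}{\epsilon}.$$ ◇

The proof is in Appendix A, and $\gamma$ is fixed at this value from now on. These prices are chosen with hindsight, so they are correlated with the noise. The next lemma, proved in Appendix B, bounds that correlation.

**Lemma 2.** Let $(p_t)$ be any random path in $\mathcal V$, with any dependence on the run, and let $\pi_t$ be the law of $p_t$. For every $G>0$,
$$E\sum_tp_t\cdot\zeta(t)\le\kappa_0G\,(2EK+1)+\frac CG\sum_t\mathrm{Ent}(\pi_t).$$ ◇

**Theorem 1.** There are constants $\eta,C$ such that, for $\epsilon\le\eta$ and every input sequence, the payoff of the online algorithm satisfies
$$U\ge\Phi(\eta/\epsilon)-C/\epsilon-C\,EJ.$$ ◇

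*Proof.* Sum (3) along the prices of Lemma 1 and take expectations. Apply Lemma 2 with $G=\beta_0/(4\kappa_0\epsilon)$. This gives
$$U\ge\sum_t\sum_v\pi_t(v)g_t(v)+\frac{\beta_0}{2\epsilon}EK-C\epsilon\sum_t\mathrm{Ent}(\pi_t)-\frac C\epsilon-C\,EJ.$$
Since $S(\pi)\le2EK$, the first three terms are at least the objective in (4) at $H=\eta/\epsilon$, provided $\eta\le\min(\beta_0/4,1/C)$. ∎

## IV. A Universal Bound for Policies with Limited Overdraft

Throughout this section (A1) and (A2) hold, except where stated.

### A. Two Prices

No policy with a small buffer can have small slack at two different prices for long. The bound must remain sharp when one of the prices has very small weight.

**Lemma 3.** There are constants $C_1,\eta_1,\eta_2>0$ with the following property. Let $H\ge1$ and $\alpha\in(0,1]$, and suppose that $\lambda:=\log(e/\alpha)\le\eta_1H$. Let $I$ be an interval of
$$\ell=\lceil C_1H^2/\lambda\rceil$$
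periods. For every $H$-policy and all distinct $v,v'\in\mathcal V$,
$$E\sum_{t\in I}s_t(v)+\alpha\,E\sum_{t\in I}s_t(v')\ge\eta_2\,\alpha H.$$ ◇

*Proof.* Let $X$ and $X'$ be the two sums. If $EX'\ge H$, the claim holds with any $\eta_2\le1$. Assume therefore that $EX'<H$. Put
$$w=v'-v,\qquad W=\sum_{t\in I}w\cdot\zeta(t),\qquad \Gamma=\sum_{t\in I}\mathrm{Var}\big(w\cdot A(t)\mid M(t)\big).$$

*Step 1: the difference of the slacks follows the noise.* By (3), $X-X'$ equals a deterministic number, plus $W$, minus $\sum_{t\in I}w\cdot\Delta Q(t)$. The last sum is at most $\kappa_0H$ in absolute value. Since $EW=0$ and $E(X-X')\ge-H$,
$$X-X'\ge W-(1+2\kappa_0)H. \tag{6}$$

*Step 2: avoiding noise creates slack.* Fix $i$ with $w_i\ne0$. Let $k$ count the periods in $I$ whose action has an $i$th outcome that is not almost surely zero. Let $Y=\sum_{t\in I}(u_i(t)+o_i(t))$. Then:

- (2) and (A1) give $\underline b\,\ell\le Dk+Y+H$;
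- (A2) gives $\Gamma\ge\sigma^2w_i^2k$ for a constant $\sigma>0$;
- both $v_i+v_i'$ and $2\kappa_i-v_i-v_i'$ are at least $|w_i|$, so $X+X'\ge|w_i|Y$.

As $\mathcal V$ is finite, there is a constant $\beta>0$ such that, almost surely,
$$\Gamma+X+X'\ge\beta\ell\qquad\text{whenever }\ell\ge2H/\underline b. \tag{7}$$

*Step 3: a large deviation.* The increments of $W$ are bounded by $y=\max(1,2D\kappa_0)$. For $0<\theta\le1/(2y)$, define
$$L=\prod_{t\in I}\frac{e^{\theta w\cdot\zeta(t)}}{E\big[e^{\theta w\cdot\zeta(t)}\mid M(t)\big]}.$$
Then $EL=1$. Each denominator is at least one, so Hoeffding's lemma gives $EL^2\le e^{2\theta^2y^2\ell}$. By the Paley–Zygmund inequality,
$$P(L\ge1/2)\ge\frac1{4EL^2}\ge\tfrac14e^{-2\theta^2y^2\ell}. \tag{8}$$
We have $e^x\ge1+x+0.4x^2$ for $|x|\le1/2$, and $\log(1+0.4x)\ge x/4$ for $0\le x\le1/4$. The logarithms of the denominators therefore sum to at least $\theta^2\Gamma/4$. On the event $\{L\ge1/2\}$, it follows that
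$$W\ge\theta\Gamma/4-1/\theta. \tag{9}$$

*Step 4: choice of parameters.* Define $\theta$ by
$$\theta^2\ell=\frac{\lambda}{2y^2}+\frac8\beta.$$
Then $1/\theta\le\beta\theta\ell/8$ and $\theta\ell\ge H\sqrt{C_1/2}\,/y$. Choose $C_1$ so that $\beta\theta\ell/8\ge(3+2\kappa_0)H$.

Since $1\le\lambda\le\eta_1H$, we have $\ell\ge C_1H/\eta_1$ and $\theta^2\le C\eta_1^2/C_1$. Choose $\eta_1\le C_1$ small enough that $\ell\ge2H/\underline b$ and $\theta\le1/(2y)$.

On $\{L\ge1/2\}$, inequalities (6), (7) and (9) now give
$$2X=(X+X')+(X-X')\ge\frac\theta4\,(X+X'+\Gamma)-\frac1\theta-(1+2\kappa_0)H\ge2H.$$
By (8), this event has probability at least $\eta_2\alpha$, where $\eta_2=e^{-1-16y^2/\beta}/4$. Hence $EX\ge\eta_2\alpha H$. ∎

### B. Arbitrary Price Distributions

**Theorem 2.** There are constants $\eta,C$ such that, for every $H\ge1$ and every input sequence,
$$\mathrm{OPT}(H)\le\Phi(CH)+CH+Te^{-\eta H}.$$ ◇

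*Proof.* Fix an $H$-policy and any sequence $\pi$. Write
$$\Sigma_t=\sum_v\pi_t(v)\,Es_t(v),\qquad \Sigma=\sum_t\Sigma_t.$$
Average (3) over $v\sim\pi_t$ and take expectations. The noise term vanishes because $\pi$ is deterministic. Summing the terms in $\Delta Q$ by parts gives
$$U\le\sum_t\sum_v\pi_t(v)g_t(v)-\Sigma+\kappa_0H\big(S(\pi)+1\big). \tag{10}$$

We bound the total entropy in terms of $\Sigma$ and $S(\pi)$ by cutting time into consecutive blocks. Suppose a block starts at $\tau$, and put $\alpha=\alpha_\tau$ and $\lambda=\log(e/\alpha)$.

If $\alpha=0$ or $\lambda>\eta_1H$, let the block be the single period $\tau$. In this case $\psi(\alpha)\le2e^{-\eta_1H/2}$.

Otherwise, let the block be the longest interval $I=[\tau,\tau')$ such that $\tau'\le T$, $|I|\le\ell=\lceil C_1H^2/\lambda\rceil$, and
$$\sum_{\tau<t<\tau'}\|\pi_t-\pi_{t-1}\|_1\le\frac\alpha{2m}. \tag{11}$$
Let $v$ and $v'$ be the most likely and second most likely points of $\pi_\tau$. Their masses are at least $1/m$ and $\alpha/m$. By (11), throughout $I$,
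$$\pi_t(v)\ge\frac1{2m},\qquad\pi_t(v')\ge\frac\alpha{2m},\qquad\alpha_t\le2\alpha.$$
Since $\ell\le2C_1H^2/\lambda$, we get
$$\sum_{t\in I}\psi(\alpha_t)\le2\ell\,\alpha\lambda\le4C_1H^2\alpha. \tag{12}$$

The block ends for one of three reasons.

- It has full length $\ell$. Then Lemma 3 gives $\alpha\le\frac{2m}{\eta_2H}\sum_{t\in I}\Sigma_t$.
- Extending it would violate (11). Then $\alpha\le2m\sum_{\tau<t\le\tau'}\|\pi_t-\pi_{t-1}\|_1$. These index ranges are disjoint for different blocks.
- It reaches $T$. This happens at most once, and $\alpha\le1$.

Summing (12) over the blocks and using (5), we find a constant $C_2$ such that
$$\sum_t\mathrm{Ent}(\pi_t)\le C_2\Big[H\Sigma+H^2\big(S(\pi)+1\big)+Te^{-\eta_1H/2}\Big].$$
Substituting the resulting lower bound on $\Sigma$ into (10) yields
$$U\le\sum_t\sum_v\pi_t(v)g_t(v)+(\kappa_0+1)H\big(S(\pi)+1\big)-\frac1{C_2H}\sum_t\mathrm{Ent}(\pi_t)+Te^{-\eta_1H/2}.$$
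Take $C=\max(C_2,\kappa_0+1)$ and minimize over $\pi$. ∎

### C. Optimality of the Online Algorithm

**Theorem 3.** There are constants $\eta,C$ such that, for every $\epsilon\le\eta$, every horizon and every input sequence, the online algorithm satisfies
$$U\ \ge\ \mathrm{OPT}(\eta/\epsilon)-\frac C\epsilon-Te^{-\eta/\epsilon}-C\,EJ.$$
In particular, this holds with $J=0$ for rule (1) in the advertising model. ◇

*Proof.* Let $\eta'$ be the constant of Theorem 1, and let $C''$ and $\eta''$ be those of Theorem 2. Apply Theorem 2 with $H=\eta'/(C''\epsilon)$, so that $\Phi(C''H)=\Phi(\eta'/\epsilon)$. Combine it with Theorem 1. Choose $\eta\le\min(\eta',\eta'/C'',\eta''\eta'/C'')$, which ensures $H\ge1$, and use that $\mathrm{OPT}$ is nondecreasing. ∎

**Remark 1.** Suppose some policy reaches a target long-run revenue with overdraft at most $H$. Then rule (1) comes within $\varrho$ of that target with overdraft $O(1+H+\log(1/\varrho))$. The queries may be Markovian, periodic, long-range dependent or adversarial, and the other policy may have been designed for them. ◇

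### D. Tightness of the Bound

One example shows that Theorem 3 needs both the exponential term and (A2).

There are two clients, two keywords and one webpage slot. Each cycle contains one query of each keyword, and both budgets equal $1$. For keyword $j$, client $j$ bids $1$ with click-through rate $\vartheta$, and the other client bids $2$ with rate $\vartheta/2$. Always choosing client $j$ earns the maximum of $2\vartheta$ per cycle with zero overdraft.

Let $1/\epsilon$ be non-integer and $B=1/\epsilon+4$. Rule (1) sends each query to a client with the smaller overdraft, and displays nothing if both overdrafts exceed $1/\epsilon$. Break ties in favor of the higher bid. In each served cycle, with probability at least $\vartheta^2/4$, all ads are clicked and $Z=Q_1+Q_2$ rises by at least one. We always have $Z\le2B$.

*Case $\vartheta<1$.* Any $\lceil2B\rceil+1$ consecutive cycles contain an unserved one with probability at least $(\vartheta^2/4)^{2B+2}$. The loss per cycle is therefore at least $e^{-O(1/\epsilon)}$.

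*Case $\vartheta=1$, where (A2) fails.* In a served cycle $Z$ has nonnegative drift, so $Z^2$ has drift at least $1/4$. In an unserved cycle $Z^2$ falls by at most $8B$. As $Z$ is bounded, the long-run expected fraction of unserved cycles is at least $1/(32B+1)$. The loss per cycle is therefore $\Omega(\epsilon)$.

## V. Consequences for Online Advertising

### A. Impact of Click-Through Rate Estimation

**Corollary 1.** In the advertising model there are constants $\Delta_0,\eta,C>0$ such that, for $\epsilon\le\eta$, each of the following algorithms has overdraft at most $1/\epsilon+Nr_{\max}$ and satisfies
$$U\ge\mathrm{OPT}(\eta/\epsilon)-C/\epsilon-CTe^{-\eta/\epsilon}.$$

**(a)** Rule (1), run with estimates satisfying $|\hat c_{qis}-c_{qis}|\le\Delta_0c_{qis}$.

**(b)** The following rule, which is given no click-through rates. If some eligible ad $(q,i,s)$ for the current keyword has been displayed fewer than $\lceil1/\epsilon\rceil$ times, display it alone. Otherwise use (1) with the empirical means of the first $\lceil1/\epsilon\rceil$ displays. Waive any charge beyond the overdraft cap. ◇

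*Proof.* For small $\epsilon$ we have $|1-\epsilon Q_i|\le1$. Relative errors of size $\Delta_0$ thus change the weight of an assignment, multiplied by $\epsilon$, by at most $\Delta_0nr_{\max}$. With $\Delta_0=\min\{1/2,\gamma/(2Nnr_{\max})\}$, every cycle in (a) is accurate. A client with $Q_i>1/\epsilon$ still has negative weight, so the overdraft bound is unchanged.

In (b), at most $C/\epsilon$ cycles contain an exploratory display. By Hoeffding's inequality, all completed estimates have relative error at most $\Delta_0$ except with probability $Ce^{-\eta/\epsilon}$. Hence $EJ\le C/\epsilon+CTe^{-\eta/\epsilon}$. Apply Theorem 3 in both cases. ∎

Taking $1/\epsilon=(1+H+\log T)/\eta$ gives regret $O(1+H+\log T)$ against every $H$-policy, with overdraft of the same order.

**Remark 2.** The initial queues are arbitrary. Starting from $Q_i(0)=B_i$ gives the underdraft variant of [1]. By (2), cumulative billed charges then never exceed cumulative budgets, and all the guarantees above still hold. ◇

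### B. Evaluating the Tradeoff

Dropping the term $HS(\pi)$ from (4) leaves a separate minimization in each period, solved by $\pi_t(v)\propto e^{-Hg_t(v)}$. For this $\pi$,
$$0\le\Phi(H)+\frac1H\sum_t\log\sum_{v\in\mathcal V}e^{-Hg_t(v)}\le H\,S(\pi). \tag{13}$$

*Stationary queries.* Take i.i.d. queries, constant budgets, and policies that do not see future queries. Treat the queries as part of the outcome, so that an action is a rule responding to the queries and clicks of one cycle. Assumption (A2) holds as before, and the constants may now depend on the arrival rates.

There is then a single dual function $g$. By linear programming duality, its minimum $g^*$ over $\mathcal P$ is the optimal revenue per cycle of the linear program in [1]. Since $S(\pi)=0$, (13) gives
$$g^*-\frac{\Phi(H)}T=\frac1H\log\sum_{v\in\mathcal V}e^{-H(g(v)-g^*)}.$$
The minimizers of $g$ form a polytope whose vertices lie in $\mathcal V$. If the minimizer is unique, rule (1) loses only $e^{-\Omega(1/\epsilon)}$ per cycle in the long run. Otherwise every $H$-policy loses $\Omega(1/H)$ for large $H$. Both orders appearing in [1] therefore occur.

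*Slowly varying conditions.* Take one client and one query per cycle, with mean charge $\mu$. Let the budget rise linearly from $\mu/2$ to $3\mu/2$ over the horizon. The dual function is affine, with $g_t(0)=\mu$ and $g_t(1)=b(t)$, and $\mathcal V=\{0,1\}$. In (13), $\pi_t(1)$ is monotone, so $S(\pi)\le2$. Hence
$$\lim_{T\to\infty}\frac{\sum_t\min(\mu,b(t))-\Phi(H)}T=\frac2{\mu H}\int_0^{\mu/2}\log(1+e^{-Hx})\,dx=\Theta(H^{-2}).$$
The optimal loss is $\Theta(H^{-2})$, which is neither of the stationary orders. Rule (1) achieves $O(\epsilon^2)$ without being told that conditions are changing.

## VI. Conclusions

For finite-action networks with non-degenerate random outcomes, one entropy-regularized dual program describes the best payoff attainable with a given buffer on every input sequence. The max-weight rule attains it up to a constant factor in buffer size. Noise costs the rule and the optimal policy the same entropy term, divided by their respective buffer sizes, so a larger buffer compensates for any difference in their noise.

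We have not determined the best constant factor. It also remains open whether some other online algorithm gives the same guarantee when deterministic and random outcomes are both available.

## Appendix

### A. Proof of Lemma 1

We round the scaled queue vector to a nearby point at which every near tie becomes an exact tie. Norms in this proof are Euclidean.

*Step 1: constants.* A *flat* is a nonempty common zero set of a subfamily of $\mathcal F$, including $\mathbb R^n$ itself. Let $L(x)$ be the smallest flat containing $x$, and let $k(x)$ be its codimension. There are finitely many flats, so there are constants $\Lambda,\chi\ge1$ and $\omega>0$ such that, for every $f\in\mathcal F$ and every flat $L$:

- $f$ is $\Lambda$-Lipschitz;
- if $f$ is a nonzero constant on $L$, then $|f|\ge\omega$ on $L$;
- if $f$ is not constant on $L$, each $x\in L$ is within $\chi|f(x)|$ of $L\cap\{f=0\}$.

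Put $\rho_k=\delta(7\chi\Lambda)^k$, with $\delta>0$ small enough that $\rho_{n+1}\le1$ and $3\Lambda\rho_n<\omega$. Let $\mathcal Z=\prod_i[0,\kappa_i+1]$. Choose a finite set $\mathcal N$ that contains, for every flat $L$, a $\delta$-net of $\{x\in L:\mathrm{dist}(x,\mathcal Z)\le1\}$ made of points of $L$.

For $x\in\mathcal N$ and $z\in\mathcal Z$, define
$$h(x,z)=\|x-z\|^2-\rho_{k(x)}^2.$$
Call $x$ *good for $z$* if $h(x,z)\le\min_{x'\in\mathcal N}h(x',z)+\delta^2$.

*Step 2: good points preserve approximate inequalities.* We claim that if $x$ is good for $z$, then
$$f(z)\ge-\delta\ \Longrightarrow\ f(x)\ge0\qquad\text{for all }f\in\mathcal F. \tag{14}$$

Let $k=k(x)$. Some point of $\mathcal N$ is within $\delta=\rho_0$ of $z$, so $\min h(\cdot,z)\le0$. It follows that $\|x-z\|\le2\rho_k$.

Suppose that $f(z)\ge-\delta$ and $f(x)<0$. Then
$$|f(x)|\le\delta+2\Lambda\rho_k\le3\Lambda\rho_k<\omega,$$
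so $f$ is not constant on $L(x)$. The flat $L(x)\cap\{f=0\}$ therefore has a point within $5\chi\Lambda\rho_k\le1$ of $z$. It then has a point $x'\in\mathcal N$ within $6\chi\Lambda\rho_k$ of $z$. Since $k(x')\ge k+1$,
$$h(x',z)\le(36-49)\chi^2\Lambda^2\rho_k^2<-\rho_k^2-\delta^2\le h(x,z)-\delta^2.$$
This contradicts the goodness of $x$ and proves (14).

*Step 3: choosing prices backward in time.* Set $\gamma=\delta/2$ and $z_t=\epsilon Q(t)\in\mathcal Z$. Let $x_T$ minimize $h(\cdot,z_T)$. For $t=T-1,\dots,0$, put $x_t=x_{t+1}$ if that point is good for $z_t$. Otherwise let $x_t$ minimize $h(\cdot,z_t)$. Ties are broken in a fixed order.

The function $\tilde h(x,z)=h(x,z)-\|z\|^2$ is bounded on $\mathcal N\times\mathcal Z$ and affine in $z$. By construction,
$$\tilde h(x_t,z_t)+\delta^2\mathbf 1\{x_t\ne x_{t+1}\}\le\tilde h(x_{t+1},z_t)=\tilde h(x_{t+1},z_{t+1})+2\epsilon\,x_{t+1}\cdot\Delta Q(t).$$
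Summing over $t$ gives
$$\sum_tx_{t+1}\cdot\Delta Q(t)\ge\frac{\delta^2}{2\epsilon}\,\#\{t:x_t\ne x_{t+1}\}-\frac C\epsilon. \tag{15}$$

*Step 4: the slack vanishes.* Let
$$P(x)=\{p: f(p)\ge0\text{ for all }f\in\mathcal F\text{ with }f(x)\ge0\}.$$
Fix $t$ and any $p\in P(x_{t+1})$. By (14), $f(p)\ge0$ whenever $f(z_{t+1})\ge-\delta$. This has four consequences.

- Since $0\le z_{t+1,i}\le\kappa_i+\gamma$, we have $p\in\mathcal P$.
- If $u_i(t)>0$, then $z_{t+1,i}=0$, so $p_i=0$.
- If $o_i(t)>0$, then $z_{t+1,i}\ge\kappa_i-\gamma$, so $p_i=\kappa_i$.
- In an accurate period, $f_{M(t),M}(z_{t+1})\ge-\gamma-2\Lambda\sqrt n\,D\epsilon\ge-\delta$ for every available $M$, once $\epsilon$ is small. So $M(t)$ is an exact maximizer at price $p$.

Thus $s_t(p)=0$ in accurate periods and $s_t(p)\le C$ in the others.

*Step 5: passing to $\mathcal V$.* The set $P(x_{t+1})$ is a polytope in $\mathcal P$. It contains $x_{t+1}$, and its vertices lie in $\mathcal V$. On each maximal interval $I$ where $x_{t+1}$ is constant, let $p_t$ be one vertex that maximizes $p\cdot\sum_{t\in I}\Delta Q(t)$ over this polytope. This does not decrease the left side of (15), and it does not increase the number of changes. The lemma follows with $\beta_0=\delta^2/2$. ∎

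### B. Proof of Lemma 2

Let $(p'_t)$ be a copy of the price path that is independent of the run and of $(p_t)$. Then $E[p'_t\cdot\zeta(t)]=0$. Also, $d_t:=P(p_t\ne p'_t)\le2\alpha_t$.

For an interval $I$ of periods, write $\zeta(I)=\sum_{t\in I}\zeta(t)$. Define
$$\xi_t=\max_{I\ni t}\frac{(\|\zeta(I)\|_\infty-G)^+}{|I|}.$$
Every interval satisfies $\|\zeta(I)\|_\infty\le G+\sum_{t\in I}\xi_t$.

The difference $p_t-p'_t$ has $\ell_1$ norm at most $\kappa_0$. It is constant on each of at most $K+K'+1$ intervals, where $K'$ counts the changes of $p'$. Summing over the intervals on which it is nonzero, we obtain
$$E\sum_tp_t\cdot\zeta(t)\le\kappa_0G\,(2EK+1)+\kappa_0\sum_tE\big[\xi_t\mathbf 1\{p_t\ne p'_t\}\big]. \tag{16}$$

We next bound the tail of $\xi_t$. Suppose that $G\xi_t>x\ge1$. Then there are a power of two $\ell$, an interval $I\ni t$ with $\ell/2<|I|\le\ell$, and a coordinate $i$ such that
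$$|\zeta_i(I)|>G+\frac{x\ell}{2G}.$$
The interval lies in the window of periods at distance less than $\ell$ from $t$. Some partial sum of $\zeta_i$, taken from the start of that window, must exceed half of this bound in absolute value.

These partial sums form a martingale with at most $2\ell$ increments, each bounded by $2D$. The maximal Azuma–Hoeffding inequality bounds the probability that one of them exceeds $z$ in absolute value by $2e^{-z^2/(16\ell D^2)}$. A union bound gives
$$P(G\xi_t>x)\le2n\sum_{\ell=1,2,4,\dots}\exp\Big(-\frac{G^2/\ell+x+\ell/(4G^2)}{64D^2}\Big)\le Ce^{-x/(64D^2)}.$$
The last constant does not depend on $G$, because $\ell/G^2$ runs through a geometric progression. After enlarging $C$, the bound holds for all $x\ge0$. Therefore
$$E\big[G\xi_t\mathbf 1\{p_t\ne p'_t\}\big]\le\int_0^\infty\min\big\{d_t,\,Ce^{-x/(64D^2)}\big\}\,dx\le C'\psi(d_t).$$
Finally, $\psi(d_t)\le2\psi(\alpha_t)\le6\,\mathrm{Ent}(\pi_t)$ by (5). Substituting into (16) completes the proof. ∎
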